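\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A-\arabic{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}

\title[Maximum volume inscribed polytopes]{The proportional regime of the maximum volume problem for polytopes inscribed in the unit sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article considers the largest volume of a polytope with $d+k$ vertices contained in the unit ball of $\R^d$. We determine this volume exactly for every $k$ up to a fixed multiple of $d$. The maximizer is unique up to isometry: it is the convex hull of $k$ regular simplices lying in mutually orthogonal subspaces whose dimensions differ by at most one. In the same range, we find the $d$-dimensional projection of largest volume of the regular simplex with $d+k$ vertices. The proof rests on a Gaussian representation of the determinants of a triangulation, which yields an entropy bound with a dimension-free remainder. This remainder is large enough to treat the case where $k$ does not divide $d$.
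\end{abstract}

\maketitle

\section{Introduction}

Placing $n$ points on the unit sphere of $\R^d$ so that their convex hull has the largest possible volume is one of the classical extremal problems of discrete geometry \cite{fejes,bmp}. It is the basic question in the approximation of a ball by inscribed polytopes, and its exact solution is known in very few cases. For $n=d+1$, the answer is the regular simplex. In dimension three, an inequality of Fejes T\'oth settles $n=4,6,12$ \cite{fejes}, and Berman and Hanes treated all $n\leq 8$ \cite{berman}. In arbitrary dimension, the main contribution is that of Horv\'ath and L\'angi \cite{horvath}. They solved the problem for $n=d+2$, solved it for $n=d+3$ when $d$ is odd, and gave a partial answer for $n=d+3$ when $d$ is even. Their maximizers consist of two or three regular simplices of nearly equal dimensions placed in orthogonal subspaces. It is natural to ask whether this pattern persists for $n=d+k$. The same configurations were conjectured by B\"or\"oczky and Wintsche to give optimal coverings of the sphere by equal caps \cite{bw}. A closely related question is that of the largest projections of the regular simplex, which Filliman answered for particular pairs of dimensions \cite{filliman}.

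To the best of our knowledge, no published result identifies the maximizer in high dimension for any fixed $k\geq 4$. There are two obstacles. First, the existing solutions examine the combinatorial types of the competing polytopes, and these become far too numerous once $k$ exceeds three. Second, analytic inequalities that ignore the combinatorial type usually cannot detect that the dimensions of the simplices are integers, and so can be sharp only when $k$ divides $d$. The second difficulty is familiar from Ball's bound on sections of the cube \cite{ball}, where even the two-dimensional sections required a separate study \cite{it}.

In this work, we solve both problems in the regime where $k$ is allowed to grow proportionally to $d$, with no divisibility condition. We use two standard devices, namely the first-order optimality condition expressed through tight frames and the passage to a complementary frame, or Gale transform (see \cite{ball,filliman,it}). The new ingredients are an upper bound on sums of determinants that comes with an explicit remainder, and an integrality estimate governed by the same remainder.

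\medskip
\emph{Notations:} We write $[n]=\{1,\dots,n\}$. The Euclidean norm of a vector is $|\cdot|$, while $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Frobenius norm and inner product of matrices. The order on symmetric matrices is denoted by $\succeq$. For vectors $b_1,\dots,b_n$ and $F\subset[n]$, $b_F$ is the matrix with rows $b_i$, $i\in F$. A \emph{Parseval frame} is a family of vectors satisfying $\sum_i u_iu_i^T=I$. We use the convention $0\log0=0$.

\section{Assumptions and Main results}

Let $1\leq k\leq d$ and $n=d+k$. Set $N=\lfloor n/k\rfloor$, and let $n_1,\dots,n_k\in\{N,N+1\}$ be the integers, unique up to order, whose sum is $n$. A partition of $[n]$ into $k$ classes of these sizes is called \emph{balanced}. The numbers $d_j=n_j-1$ add up to $d$.

Decompose $\R^d$ into orthogonal subspaces of dimensions $d_1,\dots,d_k$, inscribe a regular simplex in the unit sphere of each of them, and denote by $K_{d,k}$ the convex hull of these simplices. It has $n$ vertices. If convex bodies $K_j$ of dimensions $d_j$ lie in orthogonal subspaces and contain the origin, then
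\begin{equation}
d!\,\vol\Big(\conv\bigcup_jK_j\Big)=\prod_j d_j!\,\vol(K_j).
\label{eq:freesum}
\end{equation}
The volume of $K_{d,k}$ is therefore
$$
V(d,k)=\frac1{d!}\prod_{j=1}^k\nu(d_j),\qquad \nu(m)=\frac{(m+1)^{(m+1)/2}}{m^{m/2}}.
$$
Our results hold under the following assumption.

\begin{assumption}
\label{ass:regime}
The integers $d$ and $k$ satisfy $d\geq C_0k$, where $C_0=240000$.
\end{assumption}

\begin{theorem}[Inscribed polytopes]
\label{th:inscribed}
Under Assumption \ref{ass:regime}, every polytope $K$ with at most $d+k$ vertices contained in the unit ball of $\R^d$ satisfies
$$
\vol(K)\leq V(d,k).
$$
Equality holds if and only if $K$ is the image of $K_{d,k}$ under an orthogonal transformation.
\end{theorem}

\begin{theorem}[Projections of the simplex]
\label{th:projection}
Let $\Delta=\conv\{e_1,\dots,e_n\}\subset\R^n$, and let $H$ be a $d$-dimensional subspace orthogonal to $(1,\dots,1)$. Under Assumption \ref{ass:regime}, the orthogonal projection of $\Delta$ onto $H$ has volume at most
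$$
\frac1{d!}\sqrt{n_1n_2\cdots n_k}.
$$
Equality holds if and only if $H^\perp$ is spanned by the indicator vectors of the classes of a balanced partition.
\end{theorem}

\begin{corollary}
Let $V^*(d,k)$ be the largest volume of a polytope with at most $d+k$ vertices in the unit ball of $\R^d$. Assume that $d\to\infty$ and $k/d\to c\in(0,1/C_0)$, and set $a=\lfloor1/c\rfloor$. Then
$$
\big(d!\,V^*(d,k)\big)^{1/d}\longrightarrow \nu(a)^{(a+1)c-1}\,\nu(a+1)^{1-ac}.
$$
\end{corollary}

\begin{proof}
Let $\Lambda$ be the piecewise linear interpolation of $m\mapsto\log\nu(m)$ between consecutive integers. For large $d$, Theorem \ref{th:inscribed} gives $\log(d!\,V^*(d,k))=k\Lambda(d/k)$. Dividing by $d$ and using the continuity of $\Lambda$, we obtain the limit $c\Lambda(1/c)$, which is the logarithm of the stated value.
\end{proof}

\begin{remark}
The polytope $K_{d,k}$ exists only for $k\leq d$, so the range in Assumption \ref{ass:regime} is optimal up to the value of $C_0$. We have not tried to optimize this constant, and our method does not reach $C_0=1$. In particular, the pairs with $d<C_0k$ for which $k$ does not divide $d$ are not settled here.
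\end{remark}

\section{Numerical analysis}
\label{sec:numerical}

To see how much the integrality of the $d_j$ matters, we compare $d!\,V(d,k)$ with the value obtained by giving each simplex the fractional dimension $d/k$:
$$
U(d,k)=\Big(\frac nd\Big)^{d/2}\Big(\frac nk\Big)^{k/2}.
$$
Table \ref{tab:gap} lists both quantities for three small pairs. These values are only an illustration and play no role in the proofs.

\begin{table}[ht]
\caption{Integral and fractional values}
\label{tab:gap}
\begin{tabular}{|c|c|c|c|}
\hline
$(d,k)$ & $d!\,V(d,k)$ & $U(d,k)$ & Ratio\\
\hline
$(3,2)$ & $5.196$ & $5.379$ & $1.035$\\
$(4,3)$ & $10.392$ & $10.915$ & $1.050$\\
$(5,2)$ & $8.000$ & $8.117$ & $1.015$\\
\hline
\end{tabular}
\end{table}

The ratio exceeds one whenever $k$ does not divide $d$, and replacing $(d,k)$ by $(sd,sk)$ raises it to the power $s$. When $d/k$ is fixed and is not an integer, the fractional value is thus too large by a factor exponential in $d$.

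\section{Proofs}

\subsection{Heuristic Analysis}

We first describe the mechanism informally. Let $K$ have vertices $b_1,\dots,b_n$ and contain the origin. Triangulating its boundary writes $d!\,\vol(K)$ as a sum of terms $|\det b_F|$, where each simplex $F$ leaves out a set $J$ of exactly $k$ vertices. Choose $F$ at random with probability proportional to $|\det b_F|$, and let $q_i$ be the probability that the vertex $i$ is left out. For $K_{d,k}$, the set $J$ contains one vertex of each regular simplex, so that $q_i=1/n_j$ on the $j$-th simplex.

The cones over the simplices $F$ do not overlap. The probabilities that a random vector falls in each of them therefore add up to at most one. For a suitable random vector, we will see that this observation gives, at a maximizer,
\begin{equation}
\log\big(d!\,\vol(K)\big)\leq\frac12\sum_{i=1}^n h(q_i),\qquad h(q)=-q\log q-(1-q)\log(1-q).
\label{eq:heuristic}
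\end{equation}
Since $\sum_iq_i=k$, concavity bounds the right-hand side by $\log U(d,k)$. This is the right answer when $k$ divides $d$, but not otherwise, because nothing in \eqref{eq:heuristic} prevents all the $q_i$ from lying strictly between $\frac1{N+1}$ and $\frac1N$.

To go further, we attach to each vertex a unit vector $v_i\in\R^k$ in such a way that $\sum_iq_iv_iv_i^T=I_k$. For $K_{d,k}$, any two of these vectors are equal or orthogonal. The distance to this situation is measured by
$$
D=\sum_{i,j}q_iq_j\,(v_i^Tv_j)^2\,(1-v_i^Tv_j).
$$
We will show that the right-hand side of \eqref{eq:heuristic} can be lowered by a constant multiple of $D$. On the other hand, when $D$ is small, most of the $v_i$ gather in clusters of total weight close to one. Each cluster has an integer number of members, and this limits the benefit of fractional values of $1/q_i$ to $O(D/N)$. For $N$ larger than an absolute constant, the first effect dominates, which forces $D=0$.

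\subsection{Rigorous Proofs}

Both estimates must be linear in $D$, with constants independent of $k$. They are established in Propositions \ref{prop:entropy} and \ref{prop:integrality} below.

\subsubsection{Preliminary Results}
\mbox{}

\medskip
\noindent\textbf{Admissible families.}
Given $b_1,\dots,b_n\in\R^d$, a family $\cF$ of $d$-element subsets of $[n]$ is called \emph{admissible} if the cones $\{\sum_{i\in F}t_ib_i:t_i\geq0\}$, $F\in\cF$, have pairwise disjoint interiors. We set
$$
\Phi(b,\cF)=\sum_{F\in\cF}|\det b_F|.
$$

\begin{lemma}
\label{lem:admissible}
\begin{enumerate}[i)]
\item If $K=\conv\{b_1,\dots,b_n\}$ is $d$-dimensional and contains the origin, then $d!\,\vol(K)=\Phi(b,\cF)$ for some admissible $\cF$.
\item Admissibility is preserved when an invertible linear map is applied to all the $b_i$, and when each $b_i$ is multiplied by a positive scalar.
\item For fixed $\cF$, the set of $(b_1,\dots,b_n)$ for which $\cF$ is admissible is closed.
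\end{enumerate}
\end{lemma}

\begin{proof}
The pyramids with apex $0$ over the facets not containing $0$ cover $K$, and their cones have disjoint interiors. Triangulating each such facet without new vertices proves i). Item ii) is immediate. For iii), if the interiors of two cones meet, then both are generated by bases, and some point has positive coordinates in both bases. This persists under small perturbations of the $b_i$.
\end{proof}

\noindent\textbf{The complementary frame.}
Let $u_1,\dots,u_n$ be a Parseval frame of $\R^d$ and set $q_i=1-|u_i|^2$. The $n\times d$ matrix with rows $u_i$ has orthonormal columns, so it can be completed into an orthogonal matrix by an $n\times k$ block with rows $g_1,\dots,g_n\in\R^k$. We then have
\begin{equation}
u_i^Tu_j+g_i^Tg_j=\mathbf 1_{\{i=j\}},\qquad \sum_iu_ig_i^T=0,\qquad |\det u_F|=|\det g_{[n]\setminus F}|
\label{eq:gale}
\end{equation}
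for every $F$ of size $d$, the last equality being Jacobi's identity for complementary minors. Write $g_i=\sqrt{q_i}\,v_i$ with $|v_i|=1$, the unit vector $v_i$ being arbitrary if $q_i=0$, and let $\rho_{ij}=v_i^Tv_j$. Then
\begin{equation}
\sum_iq_iv_iv_i^T=I_k,\qquad\sum_iq_i=k,\qquad\sum_jq_j\rho_{ij}^2=1\quad\text{for all }i.
\label{eq:isotropy}
\end{equation}
We define the non-negative quantities
\begin{equation}
D_i=\sum_jq_j\rho_{ij}^2(1-\rho_{ij})=1-\sum_jq_j\rho_{ij}^3,\qquad D=\sum_iq_iD_i.
\label{eq:defect}
\end{equation}

\medskip
\noindent\textbf{The Gaussian hazard rate.}
Let $\xi$ be a standard Gaussian variable with density $\varphi$, and set
$$
S(x)=\mathbb P(\xi>x),\qquad\lambda=\varphi/S,\qquad\ell=\log\lambda.
$$
We have $\ell'(x)=\lambda(x)-x$ and $\lambda'(x)=\lambda(x)(\lambda(x)-x)$. Sampford \cite{sampford} proved that $0<\lambda'<1$ and $\lambda''>0$ on $\R$. In particular,
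\begin{equation}
-1<\ell''<0.
\label{eq:ell}
\end{equation}
Let $\ell'=\sum_{r\geq0}\alpha_rH_r$ be the expansion of $\ell'$ in the orthonormal Hermite polynomials, where $H_1(x)=x$ and $H_2(x)=(x^2-1)/\sqrt2$.

\begin{lemma}
\label{lem:hermite}
We have $\alpha_1^2\geq0.03$ and $\alpha_2^2\geq0.0018$.
\end{lemma}

\begin{proof}
Gaussian integration by parts gives $-\alpha_1=\E[1-\lambda'(\xi)]$ and
$$
\sqrt2\,\alpha_2=\E[\xi\,\ell''(\xi)]=\E\big[\xi(\lambda'(\xi)-\lambda'(0))\big].
$$
Since $\lambda'$ is increasing, less than one, and $\lambda'(0)=2/\pi$, we get $-\alpha_1\geq\frac12(1-\frac2\pi)>0.18$. The last integrand above is non-negative, so we may restrict it to $\xi\leq-1$. This yields $\sqrt2\,\alpha_2\geq(\frac2\pi-\lambda'(-1))\varphi(1)$. From $0.24<\varphi(1)<0.242$ and $S(-1)>0.84$, we obtain $\lambda(-1)<0.29$ and $\lambda'(-1)<0.375$. Hence $\sqrt2\,\alpha_2\geq0.06$.
\end{proof}

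\noindent\textbf{Two key estimates.}
The first one is the entropy bound with its remainder.

\begin{proposition}
\label{prop:entropy}
Let $u_1,\dots,u_n$ be a Parseval frame of $\R^d$, and let $\cF$ be an admissible family with $\det u_F\neq0$ for all $F\in\cF$. Let $\pi$ be a probability measure with support $\cF$ such that $\pi\{F:i\notin F\}=q_i$ for every $i$. Then
$$
\sum_{F\in\cF}\pi(F)\log\frac{|\det u_F|}{\pi(F)}\leq-\frac12\sum_{i=1}^nq_i\log q_i-\frac D{20000}.
$$
\end{proposition}

\begin{proof}
We start with an exact formula for the probability of a cone. For the indices with $q_i>0$, take independent variables $\tau_i$ such that $\mathbb P(\tau_i>x)=S(x)^{q_i}$, as in a proportional hazards model. The density of $\tau_i$ is $q_ie^{\ell(x)}S(x)^{q_i}$. Put $t_i=\sqrt{q_i}\,\tau_i$ if $q_i>0$ and $t_i=1$ otherwise, and let $y=\sum_it_iu_i$. Denote by $\omega_F$ the probability that $y$ lies in the interior of the cone of $F$. By admissibility,
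\begin{equation}
\sum_{F\in\cF}\omega_F\leq1.
\label{eq:total}
\end{equation}

Fix $F\in\cF$ and let $J=[n]\setminus F$. By \eqref{eq:gale}, $(g_j)_{j\in J}$ is a basis of $\R^k$. There is thus a unique $\theta\in\R^k$ with $v_j^T\theta=\tau_j$ for all $j\in J$. Since $\sum_iu_ig_i^T=0$,
$$
y=\sum_{i=1}^n(t_i-g_i^T\theta)u_i=\sum_{i\in F}(t_i-g_i^T\theta)u_i.
$$
Hence $y$ is interior to the cone of $F$ if and only if $\tau_i>v_i^T\theta$ for all $i\in F$ with $q_i>0$. Changing variables from $(\tau_j)_{j\in J}$ to $\theta$, we obtain
$$
\omega_F=|\det v_J|\int_{\R^k}\prod_{j\in J}q_je^{\ell(v_j^T\theta)}\prod_{i=1}^nS(v_i^T\theta)^{q_i}\,d\theta.
$$
Now $S=\varphi e^{-\ell}$, and by \eqref{eq:isotropy} the product $\prod_i\varphi(v_i^T\theta)^{q_i}$ is the standard Gaussian density on $\R^k$. With $Z$ a standard Gaussian vector in $\R^k$, we therefore have
\begin{equation}
\omega_F=|\det u_F|\prod_{j\in J}\sqrt{q_j}\;\E\,e^{f_J(Z)},
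\label{eq:cone}
\end{equation}
where
$$
f_J(\theta)=\sum_{i=1}^nc_i\,\ell(v_i^T\theta),\qquad c_i=\mathbf 1_{\{i\in J\}}-q_i.
$$
Jensen's inequality and \eqref{eq:total} give $\sum_F\pi(F)\log(\omega_F/\pi(F))\leq0$. Substituting \eqref{eq:cone} and using $\pi\{j\in J\}=q_j$, we get
\begin{equation}
\sum_F\pi(F)\log\frac{|\det u_F|}{\pi(F)}\leq-\frac12\sum_iq_i\log q_i-\sum_F\pi(F)\log\E\,e^{f_J(Z)}.
\label{eq:gibbs}
\end{equation}

It remains to bound the last sum from below. Keep $J$ fixed and set
$$
M=\sum_{j\in J}v_jv_j^T,\qquad\Omega=(I+M)^{-1}.
$$
Since $\sum_ic_i=0$, we have $\E f_J(Z)=0$. By \eqref{eq:ell}, the Hessian of $f_J$ is bounded and satisfies $\nabla^2f_J\succeq-M$. By \eqref{eq:cone}, $\E\,e^{f_J(Z)}$ is finite. Lemma \ref{lem:gaussian} of the Appendix thus applies:
$$
\log\E\,e^{f_J(Z)}\geq\frac12\int_0^1\E[\zeta_t^T\Omega\zeta_t]\,dt.
$$
Here $\zeta_t$ is the conditional expectation of $\nabla f_J(B_1)$ given the path of a standard Brownian motion $B$ up to time $t$. For a unit vector $v$, the corresponding conditional expectation of $H_r(v^TB_1)$ is $t^{r/2}H_r(v^TB_t/\sqrt t)$. Moreover, $\E[H_r(v_i^TZ)H_s(v_j^TZ)]=\mathbf 1_{\{r=s\}}\rho_{ij}^r$. Consequently,
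$$
\E[\zeta_t^T\Omega\zeta_t]=\sum_{r\geq0}\alpha_r^2t^rX_r,
$$
where
\begin{equation}
X_r=\sum_{i,j}c_ic_j\rho_{ij}^r\,v_i^T\Omega v_j=\Big\|\Omega^{1/2}\sum_ic_iv_i(v_i^{\otimes r})^T\Big\|^2\geq0.
\label{eq:X}
\end{equation}
Keeping the terms $r=1,2$ and using Lemma \ref{lem:hermite}, we find
$$
\log\E\,e^{f_J(Z)}\geq\frac{\alpha_1^2}4X_1+\frac{\alpha_2^2}6X_2\geq10^{-4}\,(33X_1+3X_2).
$$
By Lemma \ref{lem:tensor} of the Appendix, $33X_1+3X_2\geq\frac32\sum_{j\in J}D_j-D$. The average of $\sum_{j\in J}D_j$ under $\pi$ is $\sum_jq_jD_j=D$. The last sum in \eqref{eq:gibbs} is therefore at least $10^{-4}D/2$, as required.
\end{proof}

The second estimate converts a small value of $D$ into integrality. We state it for both functions that will be needed, namely the binary entropy $h$ of \eqref{eq:heuristic} and $h_0(q)=-q\log q$.

\begin{proposition}
\label{prop:integrality}
Let $u_1,\dots,u_n$ be a Parseval frame of $\R^d$, let $\psi\in\{h,h_0\}$, and assume that $N\geq32$.
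\begin{enumerate}[i)]
\item We have
$$
\sum_{i=1}^n\psi(q_i)\leq\sum_{j=1}^kn_j\psi(1/n_j)+\frac{24}ND.
$$
\item If $D=0$ and equality holds in i), then there is a balanced partition of $[n]$ such that $g_i^Tg_j=1/|A|$ when $i$ and $j$ lie in the same class $A$, and $g_i^Tg_j=0$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $x_-=\frac1{N+1}$ and $x_+=\frac1N$. Let $L$ be the affine function that agrees with $\psi$ at $x_\pm$, and put $\delta=\psi-L$. The sum of $L$ over a list of numbers depends only on the length and the sum of the list. Hence $\sum_iL(q_i)=\sum_jn_jL(1/n_j)=\sum_jn_j\psi(1/n_j)$, and i) amounts to
\begin{equation}
\sum_i\delta(q_i)\leq\frac{24}ND.
\label{eq:goal}
\end{equation}

The function $\delta$ is strictly concave and vanishes at $x_\pm$, so $\delta'(x_-)>0>\delta'(x_+)$. On $[x_-,x_+]$, we have $|\delta''|\leq2(N+1)$, which gives $|\delta'(x_\pm)|\leq2/N$. Define
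$$
T(x)=\min\{\delta'(x_-)(x-x_-),\ \delta'(x_+)(x-x_+)\}.
$$
This function is concave and $\frac2N$-Lipschitz, vanishes at $x_\pm$, and dominates $\delta$ on $[0,1]$. Furthermore, $T(1/m)\leq0$ for every integer $m\geq1$. This is the point at which integrality enters.

For each $i$, let $A_i=\{j:\rho_{ij}>1/2\}$, a set that contains $i$, and let $Q_i=\sum_{j\in A_i}q_j$. For $\rho\in[-1,1]$, we have
$$
\big|\mathbf 1_{\{\rho>1/2\}}-\rho^2\big|\leq6\rho^2(1-\rho),\qquad\mathbf 1_{\{\rho>1/2\}}\leq4\rho^2.
$$
Combined with \eqref{eq:isotropy}, these inequalities yield
\begin{equation}
|Q_i-1|\leq6D_i,\qquad Q_i\leq4.
\label{eq:Q}
\end{equation}
Writing $m=|A_i|$ and using the properties of $T$, we get
$$
\sum_{j\in A_i}T(q_j)\leq mT(Q_i/m)\leq mT(1/m)+\frac2N|Q_i-1|\leq\frac{12}ND_i.
$$
We multiply by $q_i$ and sum over $i$. Since $j\in A_i$ if and only if $i\in A_j$, this gives
\begin{equation}
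\sum_jQ_jT(q_j)\leq\frac{12}ND.
\label{eq:weighted}
\end{equation}

To remove the weights $Q_j$, we claim that for every $j$,
\begin{equation}
\delta(q_j)-Q_jT(q_j)\leq\frac{12}Nq_jD_j.
\label{eq:unweight}
\end{equation}
If $q_j\geq x_-/2$, then $|T(q_j)|\leq\frac2N|q_j-x_-|\leq\frac2Nq_j$. The left-hand side of \eqref{eq:unweight} is at most $(1-Q_j)T(q_j)$, and the claim follows from \eqref{eq:Q}. If $q_j<x_-/2$, we use $\delta'(x_-)>0$ and $\delta''\leq-(N+1)$ on $(0,x_-]$ to obtain
$$
\delta(q_j)\leq-\frac{N+1}2(x_--q_j)^2\leq-\frac14(x_--q_j).
$$
At the same time, $-Q_jT(q_j)\leq\frac8N(x_--q_j)$. As $N\geq32$, the left-hand side of \eqref{eq:unweight} is non-positive, which proves the claim. Summing \eqref{eq:unweight} over $j$ and adding \eqref{eq:weighted} gives \eqref{eq:goal}.

We turn to ii). If $D=0$, then $\rho_{ij}\in\{0,1\}$ whenever $q_iq_j>0$. The indices with $q_i>0$ thus split into classes on which $v_i$ is constant, and the vectors of distinct classes are orthogonal. By \eqref{eq:isotropy}, there are exactly $k$ classes, and the $q_i$ add up to one on each of them. For each class $A$,
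$$
\sum_{i\in A}\delta(q_i)\leq|A|\,\delta(1/|A|)\leq0,
$$
and the sum vanishes only if $q_i=1/|A|$ on $A$ and $|A|\in\{N,N+1\}$. An index with $q_i=0$ contributes $\delta(0)<0$. The hypothesis $\sum_i\delta(q_i)=0$ therefore excludes such indices and gives the stated structure.
\end{proof}

\subsubsection{Proof of the Main Theorems}

Under Assumption \ref{ass:regime}, we have $N>C_0$, that is, $\frac{12}N<\frac1{20000}$. Proposition \ref{prop:integrality} then shows that for $\psi\in\{h,h_0\}$,
\begin{equation}
\frac12\sum_{i=1}^n\psi(q_i)-\frac D{20000}\leq\frac12\sum_{j=1}^kn_j\psi(1/n_j).
\label{eq:master}
\end{equation}
Equality in \eqref{eq:master} forces $D=0$ together with equality in Proposition \ref{prop:integrality}-i), and hence the conclusion of Proposition \ref{prop:integrality}-ii).

\medskip
\noindent\textbf{Proof of Theorem \ref{th:inscribed}: Inscribed Polytopes.}
We maximize $\Phi(b,\cF)$ over all $b_1,\dots,b_n$ in the unit ball and all admissible $\cF$. By Lemma \ref{lem:admissible}-iii), the maximum $\Phi^*$ is attained, and by Lemma \ref{lem:admissible}-i) applied to $K_{d,k}$, we have $\Phi^*\geq d!\,V(d,k)$. Let $(b,\cF)$ be any maximizer, from which we discard the sets with $\det b_F=0$. Define
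$$
\pi(F)=\frac{|\det b_F|}{\Phi^*},\qquad p_i=\pi\{F:i\in F\}.
$$
If $p_i>0$, then $|b_i|=1$, since otherwise lengthening $b_i$ would increase $\Phi$.

Let $W$ be a symmetric matrix and $G=I+\varepsilon W$ with $\varepsilon$ small. Replace each $b_i$ with $p_i>0$ by $Gb_i/|Gb_i|$. The family $\cF$ remains admissible, and $\Phi$ is multiplied by
$$
\det G\,\sum_F\pi(F)\prod_{i\in F}|Gb_i|^{-1}.
$$
The derivative of this factor at $\varepsilon=0$ is $\tr W-\sum_ip_ib_i^TWb_i$, and it must vanish for every $W$. Hence $\sum_ip_ib_ib_i^T=I_d$. In other words, the vectors $u_i=\sqrt{p_i}\,b_i$ form a Parseval frame, with
$$
q_i=1-|u_i|^2=1-p_i=\pi\{F:i\notin F\}.
$$
The cones of the sets $F\in\cF$ are the same for $u$ as for $b$, so Proposition \ref{prop:entropy} applies. Since $|\det u_F|=\Phi^*\pi(F)\prod_{i\in F}\sqrt{p_i}$, its left-hand side equals $\log\Phi^*+\frac12\sum_ip_i\log p_i$. Together with \eqref{eq:master}, we obtain
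$$
\log\Phi^*\leq\frac12\sum_ih(q_i)-\frac D{20000}\leq\frac12\sum_jn_jh(1/n_j)=\sum_j\log\nu(d_j).
$$
Thus $\Phi^*=d!\,V(d,k)$, and equality holds in \eqref{eq:master}. By Proposition \ref{prop:integrality}-ii) and \eqref{eq:gale}, all the $b_i$ are unit vectors, and there is a balanced partition such that, for $i\neq j$,
$$
b_i^Tb_j=\begin{cases}-\dfrac1{|A|-1}&\text{if $i$ and $j$ lie in the same class $A$,}\\[2mm] 0&\text{otherwise.}\end{cases}
$$
This is the Gram matrix of the vertices of $K_{d,k}$. Every maximizer of $\Phi$ therefore consists of these vertices, up to an orthogonal transformation.

Now let $K$ be a $d$-dimensional polytope with at most $n$ vertices in the unit ball. If $0\in K$, we complete its list of vertices with zero vectors if necessary and apply Lemma \ref{lem:admissible}-i). This gives both the inequality and the equality case. Suppose that $0\notin K$. The smallest ball containing $K$ is unique and its center belongs to $K$, so its radius $r$ is less than one. Translating and dilating this ball onto the unit ball brings us back to the previous case, whence $\vol(K)\leq r^dV(d,k)<V(d,k)$. \qed

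\medskip
\noindent\textbf{Proof of Theorem \ref{th:projection}: Projections of the Simplex.}
The projections $u_i$ of the $e_i$ onto $H\cong\R^d$ form a Parseval frame and add up to zero. Their convex hull, which is the projection of $\Delta$, thus contains the origin. By Lemma \ref{lem:admissible}-i), its volume is $\Phi(u,\cF)/d!$ for some admissible $\cF$. If $H^\perp$ is spanned by the indicator vectors of a balanced partition, the projection is the convex hull of $k$ orthogonal centered simplices of volumes $\sqrt{n_j}/d_j!$. By \eqref{eq:freesum}, it then has the stated volume.

We now maximize $\Phi(u,\cF)$ over all Parseval frames of $n$ vectors in $\R^d$ and all admissible $\cF$. The maximum $\Phi^*$ is attained and is at least $\sqrt{n_1\cdots n_k}$. For any maximizer, discard the sets with $\det u_F=0$ and let $\pi(F)=|\det u_F|/\Phi^*$. Given positive numbers $s_1,\dots,s_n$, put $\Sigma=\sum_is_i^2u_iu_i^T$. The vectors $s_i\Sigma^{-1/2}u_i$ form a Parseval frame for which $\cF$ is admissible, and $\Phi$ is multiplied by
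$$
(\det\Sigma)^{-1/2}\sum_F\pi(F)\prod_{i\in F}s_i.
$$
Differentiating with respect to $s_i$ at $s=(1,\dots,1)$ gives $\pi\{F:i\in F\}=|u_i|^2$. Proposition \ref{prop:entropy} and \eqref{eq:master} therefore yield
$$
\log\Phi^*\leq\frac12\sum_ih_0(q_i)-\frac D{20000}\leq\frac12\sum_j\log n_j,
$$
which proves the bound. If a subspace $H$ attains it, then its frame is a maximizer and equality holds in \eqref{eq:master}. By \eqref{eq:gale}, $(g_i^Tg_j)_{i,j}$ is the matrix of the orthogonal projection onto $H^\perp$, so Proposition \ref{prop:integrality}-ii) identifies $H^\perp$ as claimed. \qed

\appendix
\section{Technical Lemmas}

This appendix contains the two lemmas used in the proof of Proposition \ref{prop:entropy}. The first is a quantitative form of Jensen's inequality for Gaussian integrals. It relies on the variational formula of Bou\'e and Dupuis \cite{boue}, whose use for geometric inequalities is due to Borell \cite{borell} and Lehec \cite{lehec}. We need only the following half of it. If $B$ is a standard Brownian motion in $\R^k$, $f$ is bounded and measurable, and $w$ is progressively measurable with $\E\int_0^1|w_t|^2dt<\infty$, then
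\begin{equation}
\log\E\,e^{f(B_1)}\geq\E\Big[f\Big(B_1+\int_0^1w_t\,dt\Big)-\frac12\int_0^1|w_t|^2dt\Big].
\label{eq:bd}
\end{equation}

\begin{lemma}
\label{lem:gaussian}
Let $f\in C^2(\R^k)$ have a bounded Hessian, with $\nabla^2f\succeq-M$ for some matrix $M\succeq0$. Assume that $\E f(B_1)=0$ and $\E\,e^{f(B_1)}<\infty$, and set $\zeta_t=\E[\nabla f(B_1)\mid(B_s)_{s\leq t}]$. Then
$$
\log\E\,e^{f(B_1)}\geq\frac12\int_0^1\E\big[\zeta_t^T(I+M)^{-1}\zeta_t\big]\,dt.
$$
\end{lemma}

\begin{proof}
Since $\nabla f$ is Lipschitz, $\zeta$ is a continuous square-integrable martingale. Take $w_t=(I+M)^{-1}\zeta_t$ and $z=\int_0^1w_t\,dt$. The function $f$ grows at most quadratically, so $f(B_1+z)$ is integrable. Applying \eqref{eq:bd} to $\max(-R,\min(f,R))$ and letting $R\to\infty$, we see by dominated convergence that \eqref{eq:bd} holds for $f$ itself.

Taylor's formula and the convexity of $x\mapsto x^TMx$ give
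$$
f(B_1+z)\geq f(B_1)+\int_0^1\nabla f(B_1)^Tw_t\,dt-\frac12\int_0^1w_t^TMw_t\,dt.
$$
As $w$ is adapted, $\E[\nabla f(B_1)^Tw_t]=\E[\zeta_t^Tw_t]$. Therefore,
$$
\log\E\,e^{f(B_1)}\geq\int_0^1\E\Big[\zeta_t^Tw_t-\frac12w_t^T(I+M)w_t\Big]dt,
$$
which is the announced bound for our choice of $w$.
\end{proof}

The second lemma compares the quantities $X_1$ and $X_2$ of \eqref{eq:X} with $D$. No bound on the eigenvalues of $M$ is available, so the large ones are treated separately.

\begin{lemma}
\label{lem:tensor}
Let $v_1,\dots,v_n\in\R^k$ be unit vectors and $q_1,\dots,q_n\geq0$ be weights with $\sum_iq_iv_iv_i^T=I_k$. For $J\subset[n]$ with $|J|=k$, set
$$
M=\sum_{j\in J}v_jv_j^T,\qquad Y=\sum_{j\in J}v_j(v_j\otimes v_j)^T,\qquad\overline Y=\sum_{i=1}^nq_iv_i(v_i\otimes v_i)^T,
$$
and
$$
X_1=\|(I+M)^{-1/2}(M-I)\|^2,\qquad X_2=\|(I+M)^{-1/2}(Y-\overline Y)\|^2.
$$
Then, with $D_j$ and $D$ as in \eqref{eq:defect} and $D_J=\sum_{j\in J}D_j$,
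$$
33X_1+3X_2\geq\frac32D_J-D.
$$
\end{lemma}

\begin{proof}
Let $\mu_1,\dots,\mu_k$ be the eigenvalues of $M$, let $P$ be the spectral projector associated with those larger than $2$, and set
$$
\beta=\sum_{\mu_l>2}\mu_l=\sum_{j\in J}|Pv_j|^2,\qquad\sigma=\sum_{\mu_l\leq2}(\mu_l-1)^2.
$$
Note that $\tr P\leq\beta/2$. The ratio $(\mu-1)^2/(1+\mu)$ is at least $\mu/6$ for $\mu>2$, and at least $(\mu-1)^2/3$ for $0\leq\mu\leq2$. Moreover, $(I+M)^{-1}\succeq\frac13(I-P)$. Hence
\begin{equation}
X_1\geq\frac\beta6+\frac\sigma3
\label{eq:X1}
\end{equation}
and
\begin{equation}
\begin{aligned}
3X_2&\geq\|(I-P)(Y-\overline Y)\|^2\\
&=\|(I-P)Y\|^2-2\langle Y,\overline Y\rangle+2\langle PY,\overline Y\rangle+\|\overline Y\|^2-\|P\overline Y\|^2.
\end{aligned}
\label{eq:X2}
\end{equation}
We estimate these five terms. Two of them are given directly by \eqref{eq:defect}:
$$
\|\overline Y\|^2=k-D,\qquad\langle Y,\overline Y\rangle=k-D_J.
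$$
Next, using $v_i^TPv_j\leq\frac12(|Pv_i|^2+|Pv_j|^2)$ and \eqref{eq:isotropy},
$$
\|P\overline Y\|^2=\sum_{i,j}q_iq_j\rho_{ij}^2\,v_i^TPv_j\leq\sum_iq_i|Pv_i|^2=\tr P\leq\frac\beta2.
$$

For the mixed term, let $z_j=\sum_iq_i\rho_{ij}^2v_i$, so that $\langle PY,\overline Y\rangle=\sum_{j\in J}v_j^TPz_j$. The vector $z_j$ is a convex combination of unit vectors and $v_j^Tz_j=1-D_j$, which gives $|z_j-v_j|^2\leq2D_j$. Thus
$$
v_j^TPz_j\geq|Pv_j|^2-|Pv_j|\sqrt{2D_j}\geq-|Pv_j|^2-\frac{D_j}4,
$$
and so $2\langle PY,\overline Y\rangle\geq-2\beta-\frac12D_J$.

Finally, for $j,l\in J$, write $\rho_{jl}=a_{jl}+\gamma_{jl}$ with $a_{jl}=v_j^T(I-P)v_l$ and $\gamma_{jl}=v_j^TPv_l$. Both $(a_{jl})$ and $(\gamma_{jl})$ are positive semidefinite $k\times k$ matrices with entries in $[-1,1]$, and
$$
\|(I-P)Y\|^2=\sum_{j,l\in J}\rho_{jl}^2a_{jl}.
$$
The diagonal terms add up to $k-\beta$. For $j\neq l$, we have
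$$
\rho_{jl}^2a_{jl}=a_{jl}^2(\rho_{jl}+\gamma_{jl})+\gamma_{jl}^2a_{jl}\geq-2a_{jl}^2+\gamma_{jl}^2a_{jl}.
$$
The matrix $(a_{jl})$ has the same eigenvalues as $(I-P)M$. Its squared Frobenius distance to the identity is thus $\sigma+\tr P$, so $\sum_{j\neq l}a_{jl}^2\leq\sigma+\beta/2$. By the Schur product theorem, $\sum_{j,l}\gamma_{jl}^2a_{jl}\geq0$, so $\sum_{j\neq l}\gamma_{jl}^2a_{jl}\geq-\sum_j\gamma_{jj}=-\beta$. Altogether,
$$
\|(I-P)Y\|^2\geq k-3\beta-2\sigma.
$$

Substituting the five estimates into \eqref{eq:X2}, we obtain
$$
3X_2\geq\frac32D_J-D-\frac{11}2\beta-2\sigma.
$$
By \eqref{eq:X1}, $\frac{11}2\beta+2\sigma\leq33X_1$, and the lemma follows.
\end{proof}

\end{document}
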